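\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{con}[equation]{Conventions and Notations}
\newtheorem*{example}{Example}

\newcommand{\wid}{\operatorname{wd}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\cR}{\mathcal R}

\begin{document}

\title{Minimum numbers and a Wecken theorem for surface maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a surface of negative Euler characteristic the Nielsen number $N(f)$ can be smaller than the minimum number $MF(f)$ of fixed points in the homotopy class of $f$. We determine $MF(f)$ on every compact surface with boundary, orientable or not, for all maps with remnant in the sense of Wagner, and hence for almost all maps.

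We write down one word in a free group. Grouping its equal letters yields $N(f)$. We prove that the best grouping \emph{without crossings} yields $MF(f)$.

On a fixed surface this formula can be evaluated in polynomial time. When the surface varies, it is NP-complete to decide whether a map with remnant satisfies $MF(f)=N(f)$. The formula carries over to maps of closed surfaces into incompressible subsurfaces. It follows that the Wecken problem for selfmaps of closed surfaces is NP-hard.
\end{abstract}

\subjclass[2020]{Primary 55M20; Secondary 20F36, 57K20, 68Q17}
\keywords{Fixed point, minimum number, Nielsen number, Wecken theorem, remnant, noncrossing partition}

\maketitle

\section{Introduction and discussion of results}\label{sec:1}

Topological fixed point theory is built around the following problem (cf.\ \cite{B}, \cite{Ko}).
\medskip

\emph{How few fixed points can a selfmap $f$ have after a deformation?}
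\medskip

\noindent In other words, one wants to know the minimum number
\begin{equation}
MF(f):=\min\{\#\Fix(f')\mid f'\sim f\}.
\end{equation}
The Nielsen number $N(f)$ is a lower bound. It is sharp for all selfmaps of a compact connected manifold, unless the manifold is a surface of negative Euler characteristic (cf.\ \cite{We}, \cite{Ji2}, \cite{B}). Koschorke \cite{Ko} treats similar failures in higher codimensions by introducing sharper Nielsen numbers, proving Wecken theorems for them, and then computing them. Here we follow this plan in the classical exceptional case.

Exact results for these surfaces are scarce. Homeomorphisms satisfy $MF=N$ (cf.\ \cite{JG}). Kelly \cite{Ke} found a formula for $MF$ on the pair of pants, and we know of no published analogue for any other such surface. Jiang \cite{Ji3} expressed $MF(f)$ through braid equations, as the least width in an \emph{infinite} family of elements of a free group. The Nielsen number is understood much better: Wagner \cite{Wa} computed it for all maps with remnant. Her method also detects many maps with $MF=N$ (cf.\ \cite{BGMS}, \cite{KS}), but it does not give $MF$ when the two numbers differ. We will determine $MF$ for Wagner's whole class.
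\medskip

Let $S$ be a compact connected surface with nonempty boundary whose fundamental group $\pi$ has rank $r\ge1$. Cut $S$ along $r$ disjoint arcs into a disc $D$. Each arc gives rise to two \emph{sides} of $D$. We identify a side $s$ with the class in $\pi$ of a loop which leaves $D$ through $s$ and comes back through the partner side. So the partner of $s$ is $s^{-1}$, and the sides form a basis of $\pi$ together with its inverses. List them as
\[
s_1,s_2,\dots,s_{2r}
\]
in the order in which they occur on $\partial D$. Let $\varphi\colon\pi\to\pi$ be induced by $f\colon S\to S$.

\begin{defn}[cf.\ \cite{Wa}]\label{def:rem}
The map $f$ \emph{has remnant} if the reduced words $\varphi(s)$ can be split, without cancellation, as
\[
\varphi(s)=u(s)\,m(s)\,u(s^{-1})^{-1},
\]
where $m(s)$ has length one and $u(s)m(s)$ is not an initial segment of $\varphi(s')$ for any side $s'\ne s$.
\end{defn}

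For $r\ge2$ this is the typical situation: among all endomorphisms given by words of length at most $\ell$, the proportion of those with remnant tends to $1$ as $\ell\to\infty$ (cf.\ \cite{Wa}).

Fix such a splitting. Note that $m(s^{-1})=m(s)^{-1}$. We call the pair $\{s,s^{-1}\}$ a \emph{tunnel} if $m(s)=s$, and a \emph{flip} if $m(s)=s^{-1}$. Let $\kappa$ be the number of flips. A \emph{weighting} $n$ assigns an integer to each side so that
\begin{equation}\label{eq:weight}
n(s)+n(s^{-1})=-1\ \text{ on tunnels},\qquad n(s)=0\ \text{ on all other sides}.
\end{equation}

Let $K$ be the free group with one generator $[z]$ for each $z\in\pi$. For $0\le j\le 2r$ put $\chi_j(s)=1$ if $s\in\{s_1,\dots,s_j\}$, and $\chi_j(s)=0$ otherwise. Given a reduced word $u=a_1\cdots a_l$ with initial segments $z_i=a_1\cdots a_i$, $0\le i\le l$, define
\begin{equation}\label{eq:P}
P_j(u):=\prod_{i=1}^{l}\,[z_{i-1}]^{\chi_j(a_i)}\,[z_i]^{-\chi_j(a_i^{-1})}.
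\end{equation}
Writing $u_j=u(s_j)$ we obtain the \emph{obstruction word}
\begin{equation}\label{eq:W}
W_n:=\Bigl(\;\prod_{j=1}^{2r}P_{j-1}(u_j)\;[u_j]^{n(s_j)}\;P_j(u_j)^{-1}\Bigr)\cdot[1]\ \in K.
\end{equation}

Regard \eqref{eq:W} as a row of \emph{syllables} $[z]^e$, and call $z$ the \emph{colour} of such a syllable. Each tunnel $\{s,s^{-1}\}$ owns the two syllables with exponents $n(s)$ and $n(s^{-1})$.

\begin{defn}\label{def:planar}
A \emph{grouping} is a partition of the syllables into blocks, each of a single colour. Its \emph{clusters} are formed by uniting, for each tunnel, the blocks which contain its two syllables. A cluster is \emph{essential} if its exponent sum is not zero. By \eqref{eq:weight} this does not depend on $n$.

A grouping is \emph{noncrossing} if there are no positions $i_1<i_2<i_3<i_4$ with $i_1,i_3$ in one block and $i_2,i_4$ in another. The \emph{planar Nielsen number} is
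\[
N^\circ(f):=\kappa+\bigl(\text{least number of essential clusters of a noncrossing grouping}\bigr).
\]
\end{defn}

Following Jiang \cite{Ji3}, define the \emph{width} $\wid(W)$ of $W\in K$ to be the least $k$ such that $W$ is a product of $k$ conjugates of powers of generators. Here is our main result.

\begin{thm}\label{thm:main}
Let $f\colon S\to S$ have remnant.
\begin{enumerate}[\rm(i)]
\item $N(f)-\kappa$ is the number of essential clusters of the grouping which has one block for each colour.
\item {\rm(Wecken theorem).}\qquad $\displaystyle MF(f)\;=\;N^\circ(f)\;=\;\kappa+\min_n\,\wid(W_n).$
\end{enumerate}
\end{thm}

Part (i) restates Wagner's algorithm and is included for comparison. Part (ii) is new. It says that crossings in the disc $D$ are the only reason why $MF(f)$ can exceed $N(f)$. For almost all maps we can choose a splitting without tunnels and flips, and then $MF(f)$ is the width of a single explicit word.

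The theorem also shows that $N^\circ(f)$ is independent of our choices. Moreover $MF(f)$ depends only on $\varphi$ and on the cyclic order of the sides. It does not matter which pairs of sides are glued with a twist.
\medskip

\begin{example}\textbf{surfaces of Euler characteristic $-1$.}
Let $k\ge1$ and
\[
\varphi(a)=ub,\qquad \varphi(b)=ua,\qquad\text{where } u=(ba^{-1})^kb .
\]
Take $u(a)=u(b)=u$ and $u(a^{-1})=u(b^{-1})=1$. There are no tunnels or flips. Put $p_i=[(ba^{-1})^i]$ and $q_i=[(ba^{-1})^{i-1}b]$.

On the pair of pants the sides are $a,a^{-1},b,b^{-1}$, and \eqref{eq:W} reduces to
\[
p_k\cdots p_1\cdot q_1p_1^{-1}\cdots q_kp_k^{-1}\cdot q_k^{-1}\cdots q_1^{-1}.
\]
Thus $N(f)=0$. By lemma \ref{lem:width} below we may use this shorter row to compute $N^\circ(f)$. For each $i$ the pair $p_i^{\pm1}$ crosses the pair $q_i^{\pm1}$, so one of them must be broken up. Breaking up all pairs $q_i^{\pm1}$ suffices. Hence $MF(f)=2k$, and the same holds on the nonorientable surfaces with this order of sides.

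On the punctured torus the sides are $a,b,a^{-1},b^{-1}$. Here \eqref{eq:W} reduces to the empty word, and $MF(f)=0$.\hfill$\Box$
\end{example}
\medskip

Next we ask how hard it is to evaluate our formula.

\begin{cor}\label{cor:poly}
On each fixed surface $S$, the minimum number of a map with remnant can be computed in time polynomial in the total length of the words $\varphi(s)$.
\end{cor}

The Nielsen number of a map with remnant can be found in polynomial time even when $S$ varies. The minimum number behaves differently.
\medskip

\begin{example}\textbf{maps defined by Boolean formulas.}
\end{example}

\begin{thm}\label{thm:sat}
Consider a formula in conjunctive normal form with $c\ge1$ nonempty clauses. Let $\delta$ be the least number of clauses violated by a truth assignment. Then one can construct in polynomial time an orientable surface $S$ and a map $f\colon S\to S$ with remnant such that all words $\varphi(s)$ have length at most $3$ and
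\[
N(f)=c+1,\qquad MF(f)=c+1+\delta .
\]
\end{thm}

\begin{cor}\label{cor:NP}
For maps with remnant, with the surface as part of the input, the questions ``$MF(f)=N(f)$?'' and ``$MF(f)\le k$?'' are NP-complete.
\end{cor}

Closed surfaces are reached by the following result, which needs no remnant.

\begin{thm}\label{thm:closed}
Let $\Sigma$ be a closed connected surface. Let $S\subset\Sigma$ be a compact connected subsurface with nonempty boundary and negative Euler characteristic such that $\pi_1(S)\to\pi_1(\Sigma)$ is injective. If $F\colon\Sigma\to\Sigma$ has its image in $S$, then
\[
MF(F)=MF(F|S)\qquad\text{and}\qquad N(F)=N(F|S).
\]
In particular, $MF(F)=N^\circ(F|S)$ whenever $F|S$ has remnant.
\end{thm}

\begin{cor}\label{cor:closed}
It is NP-hard to decide whether a selfmap $F$ of a closed orientable surface satisfies $MF(F)=N(F)$, even if the value of $N(F)$ is given.
\end{cor}

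So, unless $\mathrm P=\mathrm{NP}$, no invariant which is computable in polynomial time can agree with $MF$ on all surfaces.

We do not determine $MF$ for every surface map. Maps without remnant are not covered, and neither are maps of closed surfaces which cannot be deformed into a subsurface as in \ref{thm:closed}.
\medskip

Our framework is the braid approach of Fadell and Husseini \cite{FH} and of Jiang \cite{Ji2}, \cite{Ji3}. It gives the upper bound in \ref{thm:main}(ii) rather directly (sections \ref{sec:2} and \ref{sec:3}). The lower bound must take all deformations of $f$ along the cutting arcs into account. The new ingredient is a retraction of the relevant infinitely generated braid group onto a small HNN extension of a free group (section \ref{sec:4}). Its construction uses an orientation of the Reidemeister graph of the kind introduced by Goldstein and Turner \cite{GT}. The transversality arguments are in the spirit of Culler \cite{Cu}.

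\begin{con}
In sections \ref{sec:2}--\ref{sec:4} the map $f$ has remnant and a splitting as in \ref{def:rem} is fixed. The arcs of $\partial D$ between consecutive sides are called \emph{corners}. They lie in $\partial S$. We regard $D$ as a fundamental domain in the universal cover $\tilde S$, so that the side $s$ of $zD$ is the side $s^{-1}$ of $zsD$. The dual tree is the Cayley tree of $\pi$, with edges $(z,zs)$ and distance $d$. The symbol $\sim$ stands for ``homotopic''.
\end{con}

\section{The obstruction word}\label{sec:2}

Let $S^+=S\cup(\partial S\times[0,\infty))$, and let $\varrho\colon S^+\to S$ collapse the collar. Call a map $g\colon S\to S^+$ \emph{admissible} if $g\sim f$ in $S^+$, $g(\partial S)\subset\Int S$, and $g$ has finitely many fixed points.

\begin{lem}\label{lem:adm}
For any selfmap $f$ of $S$, $MF(f)$ is the least number of fixed points of an admissible map.
\end{lem}

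\begin{proof}
Let $g$ be admissible, or else a selfmap of $S$ which is homotopic to $f$ and has finitely many fixed points. Enlarge $S$ by a closed collar to a surface $S_1$ with $g(S)\subset\Int S_1$. Then $g\varrho\colon S_1\to\Int S_1$ has the same fixed points as $g$. Conjugate it by a homeomorphism $S_1\to S$ homotopic to $\varrho$. The result is admissible and is also a selfmap of $S$.
\end{proof}

Consider the space
\begin{equation}
E:=\{(x,y)\in\tilde S\times\tilde S^+\mid y\notin\pi x\}\,/\,\pi,\qquad \gamma(x,y)=(\gamma x,\varphi(\gamma)y).
\end{equation}
The first coordinate makes $E$ a locally trivial bundle over $S$. Its fibre is the plane $\tilde S^+$ with the \emph{punctures} $zx$, $z\in\pi$, removed. A map $g\colon S\to S^+$ is homotopic to $f$ precisely if it has a lifting with $\tilde g(\gamma x)=\varphi(\gamma)\tilde g(x)$. Such a lifting defines a section of $E$ over $S-\Fix(g)$. Let $E_D$ be the pullback of $E$ to $D$. This is a trivial bundle, and $E$ arises from it by gluing the parts over partner sides.
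\medskip

\noindent\textbf{Reading paths.}
Think of $D$ as a round disc with $s_1,\dots,s_{2r}$ in counterclockwise order. Fix a point $p$ inside the corner between $s_{2r}$ and $s_1$. For $x\in D$ let the \emph{slit} $L_x$ consist of the straight segment from $x$ to $p$ and the collar ray starting at $p$. Coorient it so that a small counterclockwise circle around $x$ crosses it positively. If $x\in\partial D-\{p\}$, a positive crossing of the chord enters the part of $D$ which is bounded by the chord and by the counterclockwise arc from $p$ to $x$.

The translates $zL_x$ form a locally finite family of disjoint proper rays, one from each puncture, depending continuously on $x$. Let $(x(t),y(t))$ be a generic path in $E_D$ whose endpoints are off the slits. We \emph{read} it by writing $[z]^{\pm1}$ whenever $y(t)$ crosses $zL_{x(t)}$. The resulting element of $K$ depends only on the homotopy class of the path relative to its endpoints. Since the complement of the slits in a fibre is contractible, reading yields an isomorphism
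\begin{equation}\label{eq:K}
\pi_1(E_D)\cong K .
\end{equation}
Inside $\tilde S$ the slit $zL_x$ lies in $zD$, and it can meet a side only at its initial point $zx$.

Let $x\in\Int D$ be an isolated fixed point of $g$, with $\tilde g(x)=zx$ and index $e$. We call $z$ its colour. On a small counterclockwise circle around $x$ the section given by $\tilde g$ reads $[z]^e$.
\medskip

\noindent\textbf{Standard sections.}
Choose interior points $x_s$ of the sides, with $x_s=s\,x_{s^{-1}}$. The edge
\[
(u(s),\,u(s)m(s))
\]
of the Cayley tree will be called the \emph{bridge} of $s$. Translation by $\varphi(s)$ takes the bridge of $s^{-1}$ to the reversed bridge of $s$. So we can choose interior points $y_s\notin\pi x_s$ of the arcs dual to the bridges such that $y_s=\varphi(s)y_{s^{-1}}$. Finally let $p'$ be a point of $\partial D$ shortly before $p$, in the same corner, and let $o$ be the midpoint of the chord from $p'$ to $p$.

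We define a section of $E$ over the union of $\partial S$ and the cutting arcs by describing the motion of $y$ while $x$ runs around $\partial D$.

While $x$ passes through the corner from $s_j$ to $s_{j+1}$ (indices modulo $2r$), the point $y$ travels inside $\Int\tilde S$. It goes from $y_{s_j}$ to $u_jo$, then along the tree to $o$ and on to $u_{j+1}o$, and then to $y_{s_{j+1}}$. In the corner containing $p$ it rests at $o$ while $x$ passes $p'$ and $p$.

While $x$ runs along a side $s$, the point $y$ rests at $y_s$. A puncture runs into $y_s$ only if $m(s)=s^{\pm1}$. At that moment we let $y$ dodge into one of the two adjacent discs and come back. In the case of a tunnel we also allow $y$ to make any number of extra turns around the puncture. The motion over $s^{-1}$ is determined by the one over $s$.

\begin{prop}\label{prop:read}
For every weighting $n$ one of these sections, $\sigma_n$, has the following property. Its reading around $\partial D$ arises from a word representing $W_n$ by inserting one letter $[u(s)s^{-1}]$ for each flip, where $s$ is one of the two sides of the flip.

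An extra turn in a tunnel $\{s,s^{-1}\}$ changes $(n(s),n(s^{-1}))$ by $\pm(1,-1)$.
\end{prop}

\begin{proof}
Start at $x=p$. Suppose that $x$ lies in a corner and has passed exactly the sides $s_1,\dots,s_j$, but not $p'$. Then a segment from $zo$ to the side $a$ of $zD$ reads $[z]^{\chi_j(a)}$. Hence the path from $o$ to $uo$ reads $P_j(u)$. Writing $s=s_j$, $u=u_j$ and $m=m(s)$, we see that the excursion from $o$ to $y_s$ and back reads
\[
P_{j-1}(u)\;[u]^{\chi_{j-1}(m)}\;V\;[u]^{-\chi_j(m)}\;P_j(u)^{-1},
\]
where $V$ is read while $x$ runs along $s$. If $m\ne s^{\pm1}$, then $V=1$ and the two powers of $[u]$ cancel.

Let $m=s$. The two powers contribute $[u]^{-1}$, and the passing puncture $ux$ has its slit in $uD$. So $V=[u]$ if $y$ dodges into $uD$, and $V=1$ if it dodges out of $uD$. Dodging into $u(s)D$ corresponds to dodging out of $u(s^{-1})D$ over the partner side. Thus the two ways of dodging give
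\[
(n(s),n(s^{-1}))=(0,-1)\quad\text{and}\quad(-1,0).
\]
They differ by one full turn. This proves the last claim, and it shows that all weightings occur.

Let $m=s^{-1}$. The two powers of $[u]$ are inverse to each other, and the passing puncture has its slit in $us^{-1}D$. So $V=[us^{-1}]$ if $y$ dodges out of $uD$, and $V=1$ otherwise. The first case occurs for exactly one side of the flip.

Finally, when $x$ passes $p'$ the slit $L_x$ sweeps over $y=o$. This adds the letter $[1]$.
\end{proof}

\section{Nielsen classes and upper bounds for minimum numbers}\label{sec:3}

The \emph{Reidemeister graph} $\cR$ has vertex set $\pi$. For each $z\in\pi$ and each side $s$ it has an edge $(z,s)$ from $z$ to
\[
z':=\varphi(s)^{-1}zs,
\]
whose reverse is $(z',s^{-1})$. Its components are the Reidemeister classes of $\varphi$. Two fixed points are Nielsen equivalent precisely if their colours lie in the same component, and the index sum belonging to a component is a homotopy invariant (cf.\ \cite{Ji1}).

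Let $T\subset\pi$ be the set of all initial segments of the words $u(s)$, including $1$ and the $u(s)$ themselves. It spans a finite subtree and contains all colours in \eqref{eq:W}. Define the \emph{height}
\[
\hgt(z):=d(z,T).
\]
The remnant condition says that the $2r$ bridges are distinct edges which lead out of $T$. We say that $z$ \emph{points along} the edge $(z,s)$ of $\cR$ if $z$ lies beyond the bridge of $s$, i.e.\ if $u(s)m(s)$ is an initial segment of $z$. Thus each vertex points along at most one edge, and the vertices in $T$ point along none.

Write $(a,a')$ for the bridge of $s$. Then $T$ contains $a$ but not $a'$, and $\varphi(s)T$ contains $a'$ but not $a$. Moreover $\hgt(z')=d(zs,\varphi(s)T)$, and $z'$ points along $(z',s^{-1})$ precisely if $zs$ lies on the same side of the bridge as $a$. So there are three kinds of edges $(z,s)$ in $\cR$.
\begin{itemize}
\item \emph{Tunnel edges:} $(z,zs)=(a,a')$. Then $m(s)=s$, and the edge joins the vertices $u(s)$ and $u(s^{-1})$ of $T$.
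\item \emph{Flip edges:} $(z,zs)=(a',a)$. Then $m(s)=s^{-1}$ and $z=u(s)s^{-1}$. Both ends point along the edge.
\item \emph{Ordinary edges:} $z$ and $zs$ lie on the same side of the bridge. Exactly one end points along the edge.
\end{itemize}
If $z$ points along an ordinary edge $(z,s)$, then
\begin{equation}\label{eq:down}
\hgt(z')\le d(zs,a')\le d(z,a')+1=\hgt(z).
\end{equation}

The \emph{descent} of a vertex is the path, possibly infinite, which starts there and follows ordinary edges in the direction of pointing for as long as this is possible.

\begin{lem}\label{lem:graph}
{\rm(a)} If a component of $\cR$ meets $T$, then the descent of each of its vertices is finite and ends in $T$. Its vertices in $T$ are connected to one another by tunnel edges.

{\rm(b)} The $\kappa$ flip edges lie in $\kappa$ different components, and these do not meet $T$.
\end{lem}

\begin{proof}
An ordinary edge is the first step in the descent of one of its ends. So the descents of its two ends are both infinite or have the same last vertex. The descent of a vertex in $T$, or of an end of a flip edge, stops at once. Tunnel edges have both ends in $T$. Flip edges are disjoint from $T$ and from each other, since a vertex points along at most one edge. Both claims follow by watching the last vertex of the descent along an arbitrary path in $\cR$.
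\end{proof}

The next lemma connects widths and groupings (compare \cite{GK}, \cite{R}). Call a block \emph{charged} if its exponent sum is not zero.

\begin{lem}\label{lem:width}
{\rm(a)} For any row of syllables, the width of its product is the least number of charged blocks of a noncrossing grouping.

{\rm(b)} Suppose that some disjoint pairs of syllables are declared to be tunnels, with variable exponents as in \eqref{eq:weight}. For a fixed grouping, the least number of charged blocks over all weightings equals the number of essential clusters.
\end{lem}

\begin{proof}
(a) A noncrossing grouping has a block consisting of consecutive syllables. Deleting this block multiplies the product by a conjugate of a power of a generator, and this power is trivial unless the block is charged. By induction the width is at most the number of charged blocks.

Conversely, let the width be $k$. Then there is a map from a disc with $k$ holes to a wedge of circles, one for each colour, which spells the row on the outer boundary and a nontrivial power of a generator on each hole. Make it transverse to one point of each circle. On the outer boundary choose disjoint closed intervals, one for each syllable, containing the preimage points which belong to that syllable. Consider the union of the preimage curves, these intervals and the closed holes. Each of its components has a single colour. The components define a grouping, which is noncrossing since they are disjoint connected polyhedra in a disc. In a component without holes every preimage arc joins a positive and a negative boundary point. So at most $k$ blocks are charged.

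(b) An essential cluster always contains a charged block. On the other hand, a cluster is a connected graph with blocks as vertices and tunnels as edges. Changing the weighting on a tunnel shifts any desired integer from one of its blocks to the other. Using a spanning tree we can shift the whole exponent sum into one block.
\end{proof}

In particular, the second equation in \ref{thm:main}(ii) holds.
\medskip

\noindent\textbf{Proof of \ref{thm:main}(i) and of the upper bound in \ref{thm:main}(ii).}
Inserting a letter into a word multiplies it by a conjugate of that letter. So, by \ref{prop:read}, the reading of $\sigma_n$ around $\partial D$ is a product of conjugates of powers $[z_1]^{e_1},\dots,[z_k]^{e_k}$, where $k=\kappa+\wid(W_n)$.

Choose $k$ small disjoint discs in $\Int D$. On the $i$-th disc define $\tilde g$ so that there is a single fixed point, of colour $z_i$ and index $e_i$. Since $E_D$ is trivial, \eqref{eq:K} shows that these data and $\sigma_n$ extend to a section over the rest of $D$. We obtain an admissible map $g$ with $k$ fixed points. Hence
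\[
MF(f)\le\kappa+\wid(W_n)\qquad\text{for all }n .
\]

The index sum of the fixed points of $g$ with colour $z$ is the exponent sum of $[z]$ in the reading of $\sigma_n$. By \ref{lem:graph}(b) each flip therefore contributes its own Nielsen class, of index $+1$. By \ref{lem:graph}(a) the indices of the remaining classes are the exponent sums of the clusters of the grouping by colours. This proves (i).\hfill$\Box$

\section{The Wecken theorem}\label{sec:4}

In this section we prove the lower bound in \ref{thm:main}(ii). Put $G:=\pi_1(E)$. By \eqref{eq:K} this group is an HNN extension of $K$ with stable letters $X_s=X_{s^{-1}}^{-1}$. We represent $X_s$ by a loop which crosses the fibres over the cutting arcs only once, at the point $(x_s,y_s)$, and whose two parts in $E_D$ read the empty word. The defining relations compare the two readings, over $s$ and over $s^{-1}$, of a system of generators of
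\[
\pi_1(\tilde S^+-\pi x_s,\;y_s).
\]
The key point is that these relations can be chosen triangular with respect to height.

\begin{lem}\label{lem:pres}
The group $G$ has a presentation with generators $[z]$ and $X_s$ and with one relation for each unoriented edge $(z,s)$ of $\cR$. This relation has the form
\begin{equation}\label{eq:rel}
U\,[z]\,U^{-1}=X_s\,U'\,[z']^{\pm1}\,U'^{-1}X_s^{-1},\qquad U,U'\in K .
\end{equation}
For tunnel edges $U=U'=1$. If the edge is ordinary and $z$ points along it, then $U$ and $U'$ involve only generators $[w]$ with $\hgt(w)<\hgt(z)$.
\end{lem}

\begin{proof}
Fix $s$ and let $(a,a')$ be its bridge. In the fibre over $x_s$ the puncture $zx_s$ lies on the arc dual to $(z,zs)$, and the base point $y_s$ lies on the arc dual to the bridge. Let $\lambda_z$ be a loop which follows a stem from $y_s$ to a point near $zx_s$, encircles this puncture positively, and returns along the stem. We let the stem pass once through each of the discs $wD$ which lie between the two arcs, and through no others. If the two arcs agree, we let it run along this arc.

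In $wD$ the stem can cross only the slit of colour $w$. If the disc $zD$ occurs at all, it is the last one, and a final power of $[z]$ in the stem does not affect the reading of $\lambda_z$. So $\lambda_z$ reads $U[z]U^{-1}$, where $U$ involves only generators $[w]$ such that $wD$ lies between the two arcs and $w\ne z$. All these $w$ are strictly closer than $z$ to the midpoint of the bridge. By induction on this distance, the loops $\lambda_z$ generate the fundamental group of the fibre.

To read $\lambda_z$ over the partner side we translate it by $\varphi(s)^{-1}$. The puncture becomes $z'x_{s^{-1}}$. So we obtain $U'[z']^{\pm1}U'^{-1}$, where $U'$ involves only generators $[\varphi(s)^{-1}w]$ with $wD$ between the two arcs. This gives the presentation. For a tunnel edge the stem runs along an arc and meets no slit.

Now let the edge be ordinary. Since the construction is symmetric in $s$ and $s^{-1}$, we may assume that $z$ is the end which points along it. Then the discs between the two arcs belong to vertices $w$ on the geodesic from $a'$ to $z$. Recall that $\hgt(z)=d(z,a')+1$. Hence
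\[
\hgt(w)=d(w,a')+1<\hgt(z)\quad\text{if }w\ne z,
\]
and, for all these $w$,
\[
\hgt(\varphi(s)^{-1}w)=d(w,\varphi(s)T)\le d(w,a')<\hgt(z).\qedhere
\]
\end{proof}

Let $K_T\subset K$ be generated by the $[z]$ with $z\in T$. Let $G'$ be the HNN extension of $K_T$ with the stable letters $X_s$ and with only the tunnel relations
\begin{equation}\label{eq:tunnel}
[u(s)]=X_s\,[u(s^{-1})]^{\pm1}X_s^{-1},
\end{equation}
the signs being as in \eqref{eq:rel}. In particular, $K_T$ embeds in $G'$.

\begin{prop}\label{prop:retr}
There is a homomorphism $\rho\colon G\to G'$ with the following properties.
\begin{enumerate}[\rm(a)]
\item $\rho(X_s)=X_s$ for all $s$, and $\rho([z])=[z]$ for $z\in T$.
\item If the component of $z$ in $\cR$ meets $T$, then $\rho([z])$ is conjugate to $[t]^{\pm1}$ for some $t\in T$.
\item Otherwise $\rho([z])=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Take (a) and (c) as definitions. By \ref{lem:graph}(a) each remaining vertex $z$ has a descent of finite length $\nu(z)>0$, which starts with an ordinary edge $(z,s)$. We define $\rho([z])$ by solving the relation \eqref{eq:rel} of this edge for $[z]$. This is a valid recursion on the pair $(\hgt(z),\nu(z))$, ordered lexicographically. Indeed, the generators in $U$ and $U'$ have smaller height, while $\hgt(z')\le\hgt(z)$ by \eqref{eq:down} and $\nu(z')=\nu(z)-1$. Property (b) follows by the same induction.

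It remains to check the relations. In a component which meets $T$ there are no flip edges. Each ordinary edge of such a component has served to define $\rho$ at its pointing end, and the tunnel relations hold in $G'$. In any other component both sides of \eqref{eq:rel} are sent to $1$.
\end{proof}

\noindent\textbf{Proof of the lower bound in \ref{thm:main}(ii).}
Let $g$ be admissible, with $k$ fixed points. After conjugating by a homeomorphism isotopic to the identity we may assume that none of them lies on a cutting arc. Remove a small open disc around each fixed point. Then $\tilde g$ defines a section of $E$ over the resulting surface. Compose the induced homomorphism into $G$ with $\rho$, and fill in all holes whose colour falls under \ref{prop:retr}(c).

The $\kappa$ Nielsen classes of the flips are essential, and they fall under \ref{prop:retr}(c). So we are left with a surface $S^\circ\subset S$ having at most $k-\kappa$ holes, and with a homomorphism $\pi_1(S^\circ)\to G'$. It takes the boundary of each hole to a conjugate of a power of some $[t]$, $t\in T$.

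We now describe this homomorphism on $\partial S$. There both $\tilde g$ and a standard section $\sigma_n$ take their values in the contractible space $\Int\tilde S$, which contains no punctures. Hence the two sections are homotopic over $\partial S$. The points $x_s$ divide $\partial D$ into $2r$ pieces, one around each corner. Let $w_1,\dots,w_{2r}$ be the readings of $\sigma_n$ on these pieces, with the flip letters deleted. By \ref{prop:read} they lie in $K_T$, and their cyclic product is $W_n$. At a side of a tunnel the division falls into the syllable of that side. By \ref{prop:retr}, each component of $\partial S$ is sent to the conjugacy class of the word which has a factor $w_j^{\pm1}$ for each corner and a factor $X_s$ for each passage through an endpoint of a cutting arc.

Realize $G'$ as the fundamental group of the following complex $E'$. Start with a wedge $R$ of circles indexed by $T$. Attach an annulus for each tunnel, according to \eqref{eq:tunnel}, and an interval for every other pair of sides. Let $M_s=M_{s^{-1}}$ be the middle circle of this annulus or the midpoint of this interval. Our homomorphism is induced by a map
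\[
\psi\colon S^\circ\to E'
\]
which spells the words just described on $\partial S$ and maps the boundary of each hole into one circle of $R$. Make $\psi$ transverse to all $M_s$, keeping it fixed on the boundary.

The cooriented $1$-manifold $\psi^{-1}(M_s)$ has just two boundary points, namely the endpoints of the cutting arc of $s$. So it consists of one arc and some circles. Cut $S$ along the $r$ new arcs. They have the same endpoints as the original arcs, and the same coorientations there. Hence the resulting surface $D'$ has a single boundary circle, on which corners and sides alternate exactly as on $\partial D$. Thus $D'$ is connected. Its Euler characteristic is $1$, so it is a disc.

The complex $E'$, cut along all $M_s$, retracts onto $R$. So we can read $\partial D'$ in $K_T$. The corners contribute the words $w_j$. A side contributes nothing unless it belongs to a tunnel. In that case the new arc winds some number of times around $M_s$. Relation \eqref{eq:tunnel} came from encircling the puncture on the arc dual to the bridge. So the effect on the two sides of the tunnel is the same as that of extra turns in \ref{prop:read}. We conclude that $\partial D'$ reads $W_{n'}$ for some weighting $n'$.

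Finally consider the outermost circles of $\bigcup_s\psi^{-1}(M_s)$ in $D'$. Seen from outside, each of them reads a power of a generator of $K_T$. If the circle surrounds no hole, this power is trivial in $G'$ and hence in $K_T$. The part of $D'\cap S^\circ$ outside these circles is a planar surface which maps to $R$. It exhibits $W_{n'}$ as a product of conjugates of powers of generators, with at most one nontrivial factor for each hole. Therefore
\[
\wid(W_{n'})\le k-\kappa .
\]
In view of \ref{lem:adm} this completes the proof of theorem \ref{thm:main}.\hfill$\Box$

\section{Algorithms and satisfiability}\label{sec:5}

\noindent\textbf{Proof of corollary \ref{cor:poly}.}
A splitting as in \ref{def:rem} is found by comparing initial segments. The number $L$ of syllables in \eqref{eq:W} is linear in the input. Start from a weighting with values in $\{0,-1\}$. The spanning tree argument in \ref{lem:width}(b) changes each value by at most $L$. So it suffices to compute $\wid(W_n)$ for at most $(2L+1)^r$ weightings.

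Widths can be computed by dynamic programming, as was shown by Riley \cite{R}. Here is a version for our rows $[z_1]^{e_1}\cdots[z_L]^{e_L}$. Let $A(i,j)$ be the least number of charged blocks in a noncrossing grouping of the syllables $i,\dots,j$, with $A(i,j)=0$ if $i>j$. Let $B(i,j,e)$ be the least number of \emph{other} charged blocks if $i$ and $j$ must lie in one block with exponent sum $e$. We put $B(i,j,e)=\infty$ if there is no such grouping. Then $B(i,i,e_i)=0$ and
\begin{align*}
B(i,j,e)&=\min_{i\le l<j}\bigl(B(i,l,e-e_j)+A(l+1,j-1)\bigr)\qquad\text{if } i<j,\ z_i=z_j,\\
A(i,j)&=\min_{i\le l\le j,\ e}\bigl(B(i,l,e)+\min(|e|,1)+A(l+1,j)\bigr).
\end{align*}
Only $O(rL)$ values of $e$ occur. By \ref{lem:width}(a) the width is $A(1,L)$.\hfill$\Box$
\medskip

\noindent\textbf{Proof of theorem \ref{thm:sat}.}
Build a graph $\Theta$ as follows. For each clause $C$ take two vertices $C^0$ and $C^1$. For each occurrence of a literal in $C$ take one further vertex, and join it by an edge to $C^0$ and by an edge to $C^1$. Thus $\Theta$ has $c$ components.

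The sides of $D$ are the oriented edges $s$ of $\Theta$, together with a pair $t_v^{\pm1}$ for each vertex $v$. Write $v(s)$ for the initial vertex of $s$. We list first all oriented edges and then the $t_v^{\pm1}$. The oriented edges are arranged in consecutive groups. For each vertex $C^i$ there is one group, consisting of the edges which start there. For each variable there is one group, consisting of the edges which start at its positive occurrences $\alpha_1,\dots,\alpha_p$ or its negative occurrences $\beta_1,\dots,\beta_q$. It is ordered so that the initial vertices are
\begin{equation}\label{eq:var}
\alpha_1\dots\alpha_p\ \ \beta_1\dots\beta_q\ \ \alpha_p\dots\alpha_1\ \ \beta_q\dots\beta_1 .
\end{equation}
Glue partner sides so that $S$ is orientable.

Choose a permutation $v\mapsto v^+$ of the vertices without fixed points, and put
\[
\varphi(s)=t_{v(s)}\;s\;t_{v(s^{-1})}^{-1},\qquad \varphi(t_v)=t_{v^+}^{-2}.
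\]
This endomorphism has remnant, with
\[
u(s)=t_{v(s)},\quad m(s)=s;\qquad u(t_v)=1,\quad m(t_v)=t_{v^+}^{-1},\quad u(t_v^{-1})=t_{v^+}.
\]
The tunnels are the edges of $\Theta$, and there are no flips. If $s_j$ is an oriented edge, then $P_{j-1}(u_j)=P_j(u_j)=1$. If $s_j=t_v^{\pm1}$, then $P_{j-1}(u_j)=P_j(u_j)$, because $v^+\ne v$. Hence
\[
W_n=\Bigl(\prod_s\,[t_{v(s)}]^{n(s)}\Bigr)\cdot[1],
\]
where $s$ runs through the oriented edges in the chosen order. By \ref{lem:width} we may work with this shorter row.

A grouping amounts to splitting each vertex of $\Theta$ into several vertices, one for each block. Apart from the syllable $[1]$, the clusters are the components of the split graph. All of them are essential, since each edge contributes $-1$ to the exponent sum. So $N(f)=c+1$, and $MF(f)-1$ is the least number of components after a noncrossing splitting.

By \eqref{eq:var}, a noncrossing splitting cannot leave both a positive and a negative occurrence of the same variable intact. So some truth assignment makes all intact occurrences true. In a clause which it violates all occurrences are split, and this separates $C^0$ from $C^1$. Thus there are at least $c+\delta$ components.

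Conversely, given a truth assignment, split precisely the false occurrences. This is noncrossing. A satisfied clause yields one component and a violated clause yields two. Hence $MF(f)=c+1+\delta$.\hfill$\Box$
\medskip

\noindent\textbf{Proof of corollary \ref{cor:NP}.}
By theorem \ref{thm:main} we can compute $N(f)$ in polynomial time, and a noncrossing grouping certifies an upper bound for $MF(f)$. So both problems lie in NP. Theorem \ref{thm:sat} reduces the NP-complete satisfiability problem (cf.\ \cite{Co}) to each of them.\hfill$\Box$

\section{Closed surfaces}\label{sec:6}

Here we pass from fixed points to coincidences. We need a result of Brooks \cite{Br}, with a small supplement.

\begin{lem}\label{lem:brooks}
Let $X$ be compact and let $\Sigma$ be a surface without boundary. Given a homotopy $\eta_t\colon X\to\Sigma$ and a map $\zeta_0\colon X\to\Sigma$, there is a homotopy $\zeta_t$ such that the coincidence set of $(\eta_t,\zeta_t)$ does not depend on $t$.

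If $\Sigma=S^+$, we can arrange that $\zeta_t(x)\in\Int S$ for all $t$ whenever $\zeta_0(x)\in\Int S$ and $\eta_t(x)\in\partial S$ for all $t$.
\end{lem}

\begin{proof}
Choose a Riemannian metric. For nearby points $y,y'$ in a given compact set define a diffeomorphism $\theta_{y,y'}$ of $\Sigma$ by
\[
\exp_y(v)\longmapsto\exp_y\bigl(v+\beta(|v|)\exp_y^{-1}y'\bigr),
\]
where $\beta$ is a fixed bump function with small support which equals $1$ near $0$. Then $\theta_{y,y'}(y)=y'$ and $\theta_{y,y}=\id$. Subdivide the time interval finely and put
\[
\zeta_t(x)=\theta_{\eta_{t_i}(x),\,\eta_t(x)}(\zeta_{t_i}(x))\qquad\text{for } t_i\le t\le t_{i+1}.
\]
For the supplement use a metric which is a product near $\partial S$. Then $\theta_{y,y'}$ preserves $\Int S$ whenever $y,y'\in\partial S$.
\end{proof}

\noindent\textbf{Proof of theorem \ref{thm:closed}.}
We may assume that $F(\Sigma)\subset\Int S$. Put $f=F|S$. The equation $N(F)=N(f)$ is the commutativity of the Nielsen number (cf.\ \cite{Ji1}). Every homotopy of $f$ extends to a homotopy of $F\colon\Sigma\to S$. So $MF(F)\le MF(f)$.

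Conversely, let $F_1\sim F$ have $k$ fixed points. Apply \ref{lem:brooks} to a homotopy from $F_1$ to $F$ and to the identity map. We obtain a map $\eta\sim\id$ which has exactly $k$ coincidences with $F$.

Let $q\colon\Sigma'\to\Sigma$ be the covering which corresponds to $\pi_1(S)$. The subsurface $S$ lifts homeomorphically to a compact core of $\Sigma'$, and so we can identify $\Sigma'$ with $S^+$. Lift the homotopy from $\id$ to $\eta$. This gives a proper homotopy from the identity of $S^+$ to a map $\eta'$ which takes each fibre $q^{-1}(x)$ bijectively to $q^{-1}(\eta(x))$. Put
\[
F':=F\circ q\colon\ S^+\to\Int S\subset S^+ .
\]
A coincidence point $x'$ of $(\eta',F')$ lies over a coincidence point $x$ of $(\eta,F)$. It is determined by $x$, since $\eta'(x')=F(x)$. Thus $(\eta',F')$ has at most $k$ coincidences. The pair $(\varrho\eta',F')$ has the same coincidences, because $F'$ maps into $\Int S$.

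Enlarge $S$ by a closed collar to a surface $S_1$ which is so large that our proper homotopy keeps $\partial S_1$ outside $S$. Then
\[
\varrho\eta'\colon(S_1,\partial S_1)\to(S,\partial S)
\]
is homotopic as a map of pairs to $\varrho$, and hence to a homeomorphism $h$. By \ref{lem:brooks} there is a map $\zeta\sim F'|S_1$ with $\zeta(\partial S_1)\subset\Int S$ which has at most $k$ coincidences with $h$. Then $\zeta h^{-1}\colon S\to S^+$ is admissible for $f$ and has at most $k$ fixed points. Lemma \ref{lem:adm} gives $MF(f)\le k$.\hfill$\Box$
\medskip

\noindent\textbf{Proof of corollary \ref{cor:closed}.}
Let $f\colon S\to S$ be as in theorem \ref{thm:sat}. Let $\Sigma$ be the double of $S$, and let $F$ be the folding map $\Sigma\to S$ followed by $f$. A cell structure on $\Sigma$ and the endomorphism induced by $F$ can be written down in polynomial time. By theorem \ref{thm:closed} we have $N(F)=c+1$ and $MF(F)=c+1+\delta$. So $MF(F)=N(F)$ precisely if the given formula is satisfiable.\hfill$\Box$

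\begin{thebibliography}{BGMS}

\bibitem[BGMS]{BGMS} J. Brimley, M. Griisser, A. Miller and P. C. Staecker, \emph{The Wecken property for random maps on surfaces with boundary}, arXiv:1109.0218.

\bibitem[Br]{Br} R. Brooks, \emph{On removing coincidences of two maps when only one, rather than both, of them may be deformed by a homotopy}, Pacific J. Math. \textbf{40} (1972), 45--52.

\bibitem[B]{B} R. F. Brown, \emph{Wecken properties for manifolds}, Contemp. Math. \textbf{152} (1993), 9--21.

\bibitem[Co]{Co} S. A. Cook, \emph{The complexity of theorem-proving procedures}, Proc. Third ACM Symposium on Theory of Computing (1971), 151--158.

\bibitem[Cu]{Cu} M. Culler, \emph{Using surfaces to solve equations in free groups}, Topology \textbf{20} (1981), 133--145.

\bibitem[FH]{FH} E. Fadell and S. Husseini, \emph{The Nielsen number on surfaces}, Contemp. Math. \textbf{21} (1983), 59--98.

\bibitem[GT]{GT} R. Z. Goldstein and E. C. Turner, \emph{Fixed subgroups of homomorphisms of free groups}, Bull. London Math. Soc. \textbf{18} (1986), 468--470.

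\bibitem[GK]{GK} R. I. Grigorchuk and P. F. Kurchanov, \emph{On the width of elements in free groups}, Ukrainian Math. J. \textbf{43} (1991), 850--856.

\bibitem[Ji1]{Ji1} B. Jiang, \emph{Lectures on Nielsen fixed point theory}, Contemp. Math. \textbf{14}, Amer. Math. Soc., 1983.

\bibitem[Ji2]{Ji2} B. Jiang, \emph{Fixed points and braids}, Invent. Math. \textbf{75} (1984), 69--74; II, Math. Ann. \textbf{272} (1985), 249--256.

\bibitem[Ji3]{Ji3} B. Jiang, \emph{Surface maps and braid equations, I}, Lecture Notes in Math. \textbf{1369}, Springer, 1989, 125--141.

\bibitem[JG]{JG} B. Jiang and J. Guo, \emph{Fixed points of surface diffeomorphisms}, Pacific J. Math. \textbf{160} (1993), 67--89.

\bibitem[Ke]{Ke} M. R. Kelly, \emph{Minimizing the number of fixed points for self-maps of compact surfaces}, Pacific J. Math. \textbf{126} (1987), 81--123.

\bibitem[KS]{KS} S. W. Kim and P. C. Staecker, \emph{The asymptotic density of Wecken maps on surfaces with boundary}, arXiv:1204.4808.

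\bibitem[Ko]{Ko} U. Koschorke, \emph{Minimum numbers and Wecken theorems in topological coincidence theory. I}, arXiv:1305.1664.

\bibitem[R]{R} T. Riley, \emph{Computing area in presentations of the trivial group}, arXiv:1606.08833.

\bibitem[Wa]{Wa} J. Wagner, \emph{An algorithm for calculating the Nielsen number on surfaces with boundary}, Trans. Amer. Math. Soc. \textbf{351} (1999), 41--62.

\bibitem[We]{We} F. Wecken, \emph{Fixpunktklassen I, II, III}, Math. Ann. \textbf{117} (1941), 659--671; \textbf{118} (1942), 216--234 and 544--577.

\end{thebibliography}

\end{document}
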